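\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nA}[1]{\lVert#1\rVert_{\mA}}
\newcommand{\nB}[1]{\lVert#1\rVert_{\mB}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step~#1.} \emph{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\mA$ be a differential subalgebra of a unital $C^*$-algebra with structure constant $C$. We show that the differential norm of an inverse grows at most like $\kappa^{\beta+o(1)}$, where $\kappa$ is the condition number and $\beta=\min\{1+C,\,2+\log_2C\}$. The exponent is optimal for Leibniz norms ($C=1$) and optimal up to an additive $o(1)$ as $C\to\infty$. The main step is a reduction that is valid in each individual algebra: up to a subpolynomial factor, an arbitrary element is no harder to invert than an accretive one.
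\end{abstract}

\title[The exponent of norm-controlled inversion]{The Exponent of Norm-Controlled Inversion in Differential Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Division by a function that comes close to zero is expensive in smooth norms. As $r\to1$, the function $f(x)=1-re^{ix}$ stays bounded in $C^n(\bT)$, whereas $\norm{1/f}_\infty=(1-r)\inv$ and $\norm{1/f}_{C^n}$ is of order $(1-r)^{-n-1}$. Thus the smooth norm of the inverse grows like a power of the condition number, and the exponent records the order of smoothness. The problem of norm-controlled inversion, see Nikolski~\cite{Nik99}, asks for estimates of this kind in Banach algebras, where a quotient rule need not be available.

We work with the notion of smoothness of Blackadar and Cuntz~\cite{BC91} and of Kissin and Shulman~\cite{KS94}. Let $\mB$ be a unital $C^*$-algebra and $\mA\subseteq\mB$ a $*$-subalgebra with the same unit. We call $\mA$ a \emph{differential subalgebra with structure constant} $C\geq1$ if it carries a complete norm such that
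\begin{equation}\label{eq:diff}
\nA{ab}\leq C\big(\nA a\nB b+\nB a\nA b\big)\qquad\text{for all }a,b\in\mA .
\end{equation}
We always use the customary normalizations $\nA1=1$ and $\nB a\leq\nA a=\nA{a^*}$. The condition number of an invertible element is $\kappa(a)=\nB a\nB{a\inv}$.

Gr\"ochenig and Klotz~\cite[Theorem~1.1 and Corollary~4.2]{GK13} proved that \eqref{eq:diff} implies norm control, in the form
\begin{equation}\label{eq:GK}
\nA{a\inv}\leq C_1\nA a\nB{a\inv}^2\exp\Big(C_2\ln^2\big(\nA a\nB{a\inv}\big)\Big).
\end{equation}
Later work went in two directions. When the norm comes from a derivation or an automorphism group, iterated quotient rules give polynomial bounds~\cite{GK14}. Under weaker forms of \eqref{eq:diff}, Samei and Shepelska~\cite{SaSh19} and Shin and Sun~\cite{ShSu20} obtained norm control with superpolynomial bounds, and Flores~\cite{Flo25} constructed a functional calculus. The question which power of $\kappa(a)$ is forced by \eqref{eq:diff} alone seems to have remained open.

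Let $N(C)$ be the infimum of all $N$ with the following property: in every differential subalgebra with structure constant $C$, the quantity $\nA{a\inv}\nB a^2/\nA a$ is bounded by a constant multiple of $\kappa(a)^N$. Our main result is the following.

\begin{thm}\label{main}
Let $C\geq1$ and $\beta=\min\{1+C,\,2+\log_2C\}$.

\textup{(a)} There is a constant $K$ depending only on $C$ with the following property. If $\mA\subseteq\mB$ is a differential subalgebra with structure constant $C$ and $a\in\mA$ is invertible in $\mB$, then $a\inv\in\mA$ and
\begin{equation}\label{eq:main}
\nA{a\inv}\leq K\,\frac{\nA a}{\nB a^2}\;\kappa(a)^{\beta}\;e^{K\sqrt{\ln\kappa(a)}} .
\end{equation}

\textup{(b)} We have $\max\{2,\,1+\log_2C\}\leq N(C)\leq\beta$. In particular $N(1)=2$. Moreover,
\[
N(C)=2+\log_2C-O\big((\ln C)^{-1/2}\big)\qquad\text{as }C\to\infty .
\]
\end{thm}

Part (a) comes from a statement about a single algebra. We write $\re b=(b+b^*)/2$ and call $b$ \emph{accretive} if $\re b\geq\eps$ for some $\eps>0$.

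\begin{thm}\label{reduction}
Let $\mA\subseteq\mB$ be a differential subalgebra with structure constant $C$. Assume that, for some $\alpha\geq1$ and $M>0$,
\begin{equation}\label{eq:acc}
\nA{b\inv}\leq M\,\frac{\nA b}{\nB b^2}\Big(\frac{\nB b}{\eps}\Big)^{1+\alpha}
\qquad\text{whenever }b\in\mA,\ \re b\geq\eps>0 .
\end{equation}
Then every $a\in\mA$ that is invertible in $\mB$ satisfies
\[
\nA{a\inv}\leq K\,\frac{\nA a}{\nB a^2}\;\kappa(a)^{1+\alpha}\;e^{K\sqrt{\ln\kappa(a)}} ,
\]
where $K$ depends only on $C$, $\alpha$ and $M$.
\end{thm}

We add some comments.

(i) In contrast to \eqref{eq:GK}, the estimate \eqref{eq:main} is linear in $\nA a$. Since $\kappa(a)\leq\nA a\nB{a\inv}$, it yields the control function $h(x,y)=Kx^{\beta-1}y^{\beta}e^{K\sqrt{\ln xy}}$ in the sense of~\cite{GK13}.

(ii) A polynomial bound with \emph{some} exponent is not deep. It follows from the polynomial growth of powers of contractions, which goes back to~\cite{BC91,KS94}. The difficulty is to pass from accretive to non-normal elements without a loss in the exponent. Using $a^*a$ squares the condition number and gives the exponent $2\beta$. Using the matrix $\big(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\big)$ doubles the structure constant and gives $3+\log_2C$. For $C=1$ these exponents are $4$ and $3$, instead of $2$.

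(iii) Since $\kappa(b)\leq\nB b/\eps$, hypothesis \eqref{eq:acc} is a special case of a bound by $\kappa^{1+\alpha}$ for all elements. So Theorem~\ref{reduction} identifies the best exponent of every individual algebra: in the range of exponents $\geq2$, the infimum for all invertible elements equals the infimum for accretive elements.

(iv) For $C=1$ the exponent $2$ is that of the quotient rule. Thus every closed Leibniz $*$-seminorm is strongly Leibniz in the sense of Rieffel~\cite{Rie10}, up to a factor $\kappa(a)^{o(1)}$; see Corollary~\ref{leibniz}.

(v) The formula $N(C)=2+\log_2C$ is correct at $C=1$ and asymptotically, but it is false for $1<C<2$, where $1+C$ is smaller. We do not determine $N(C)$ exactly for $1<C<\infty$, and we do not know whether the last factor in \eqref{eq:main} can be removed.

Section~2 treats accretive elements. In Section~3 we prove Theorem~\ref{reduction}, and with it Theorem~\ref{main}(a). Section~4 contains the lower bounds. In Section~5 we discuss Leibniz seminorms.

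\section{Differential Norms and Accretive Elements}

For a matrix $T$ over $\mA$ with at most two rows and two columns, $\nB T$ denotes the operator norm and $\nA T$ the sum of the norms of the entries. Then \eqref{eq:diff} holds for such matrices with $2C$ in place of $C$. In Sections~2 and~3, $X\lesssim Y$ means $X\leq KY$ with $K$ depending only on $C$, $\alpha$ and $M$.

We use the following consequence of \eqref{eq:diff} without comment. If a fixed number of factors are bounded in $\mB$, then the $\mA$-norm of their product is at most a constant times the sum of their $\mA$-norms. For long products we need the next lemma, a variant of \cite[Lemma~3.8]{BC91}.

\begin{lem}\label{products}
Let $c_1,\dots,c_n\in\mA$ with $\nB{c_j}\leq1$. Then
\begin{align}
\nA{c_1\cdots c_n}&\leq C^{\lceil\log_2n\rceil}\sum_{j=1}^n\nA{c_j},\label{eq:prod1}\\
\nA{c_1\cdots c_n}&\leq C\sum_{j=1}^nj^{2\log_2C}\nA{c_j}.\label{eq:prod2}
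\end{align}
In particular, for every $c\in\mA$,
\begin{equation}\label{eq:powers}
\nA{c^n}\leq Cn^{\log_2(2C)}\nB c^{n-1}\nA c .
\end{equation}
The same estimates hold for matrices, with $2C$ in place of $C$.
\end{lem}

\begin{proof}
If $n\leq2^m$, we split the product into two products of at most $2^{m-1}$ factors. Induction on $m$ gives \eqref{eq:prod1}, and \eqref{eq:powers} follows by homogeneity. For \eqref{eq:prod2}, let $g_i$ be the product of those $c_j$ with $2^i\leq j<2^{i+1}$. By \eqref{eq:diff} we have $\nA{g_0(g_1(g_2\cdots))}\leq\sum_iC^{i+1}\nA{g_i}$. Now apply \eqref{eq:prod1} to each $g_i$.
\end{proof}

\begin{lem}\label{wellcond}
Let $T$ be an element of $\mA$ or of $M_2(\mA)$ with $\nB T\leq\Gamma$ and $\nB{T\inv}\leq\Gamma$. Then $T\inv$ has entries in $\mA$, and $\nA{T\inv}\leq K\nA T$ with $K=K(C,\Gamma)$. If $T\geq0$, the same holds for $T^{-1/2}$.
\end{lem}

\begin{proof}
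Note that $\nA T\geq1/\Gamma$. If $T\geq0$, then $c=1-T/\Gamma$ satisfies $\nB c\leq1-\Gamma^{-2}$. By \eqref{eq:powers} the power series of $(1-c)\inv$ and $(1-c)^{-1/2}$ converge in the $\mA$-norm and give the bound. In general write $T\inv=(T^*T)\inv T^*$.
\end{proof}

In particular, $\mA$ is inverse-closed in $\mB$. Multiplication is continuous in $\mA$, so resolvents are differentiable in $\mA$. Recall also that $\re b\geq\eps>0$ implies $\nB{b\inv}\leq1/\eps$.

\begin{prop}\label{accretive}
Estimate \eqref{eq:acc} holds both for $\alpha=\log_2(2C)$ and for $\alpha=C$, with $M$ depending only on $C$.
\end{prop}

\begin{proof}
By homogeneity we may assume $\nB b=1$, so that $\eps\leq1$. For $t>0$ let $c(t)=(t-b)(t+b)\inv$. Then
\[
1-c(t)^*c(t)=4t\,(t+b^*)\inv(\re b)(t+b)\inv\geq0 ,
\]
so $c(t)$ is a contraction, and $\nB{c(1)}\leq\sqrt{1-\eps}\leq1-\eps/2$. By Lemma~\ref{wellcond}, $\nA{c(1)}\leq K\nA b$. In this proof $K$ denotes constants depending only on $C$.

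Let $\alpha=\log_2(2C)$. Since $b\inv=1+2\sum_{n\geq1}c(1)^n$, estimate \eqref{eq:powers} gives
\[
\nA{b\inv}\leq K\nA b\sum_{n\geq1}n^\alpha(1-\eps/2)^{n-1}\leq K\nA b\,\eps^{-1-\alpha}.
\]

For $\alpha=C$ we use the equation $2tc'(t)=1-c(t)^2$. It implies $t\nA{c'(t)}\leq\frac12+C\nA{c(t)}$. Hence $z(t)=\nA{c(t)}+\frac1{2C}$ satisfies $z(t)\leq z(1)+C\int_t^1z(s)\,\frac{ds}s$ for $t\leq1$, and Gronwall's lemma yields $z(\eps)\leq\eps^{-C}z(1)$. The element $r=\frac12(1+c(\eps))=\eps(\eps+b)\inv$ satisfies $\nB r\leq\frac12$ and $\eps b\inv=(1-r)\inv-1$. By Lemma~\ref{wellcond}, $\nA{\eps b\inv}\leq K\eps^{-C}\nA b$.
\end{proof}

Thus Theorem~\ref{main}(a) follows from Theorem~\ref{reduction} with $\alpha=\min\{C,\log_2(2C)\}$.

\section{Norm-Controlled Inversion in Differential Subalgebras}

This section contains the proof of Theorem~\ref{reduction}. We assume \eqref{eq:acc}, normalize $\nB a=1$, and put $\ell=\nA a\geq1$. We regard $\mB$ as an algebra of operators on a Hilbert space.

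The plan is as follows. We recover $a\inv$ from the resolvent of a self-adjoint $2\times2$ matrix, to which \eqref{eq:acc} does not apply. However, in a suitable basis each column of this resolvent lies in the range of an isometry with a single column. Compression by this isometry produces an accretive element of $\mA$ itself (Step~4). Steps~1--3 construct the isometry with an almost optimal norm in $\mA$.

\step{1}{A weighted form of \eqref{eq:acc}.}

\begin{lem}\label{weighted}
Let $b,u,v\in\mA$ and $0<\eps\leq1$. Assume that $\nB b\leq4$, $\re b\geq\eps$, $u^*u\leq2\re b$ and $v^*v\leq2\re b$. Then
\[
\nA{ub\inv v^*}\lesssim\eps^{-\alpha}\Lambda,\qquad\text{where }\Lambda=1+\nA b+\nA u+\nA v .
\]
\end{lem}

\begin{proof}
Let $\Theta=4C^2$ and $r_t=(t+b)\inv$ for $0\leq t\leq\Theta$. By \eqref{eq:acc}, $\nA{r_t}\lesssim\Lambda(t+\eps)^{-1-\alpha}$. Since $r_t^*u^*ur_t\leq2r_t^*\re(t+b)\,r_t=2\re r_t$, we also have
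\begin{equation}\label{eq:urB}
\nB{ur_t}\lesssim(t+\eps)^{-1/2}.
\end{equation}
We claim that $F(t)=(t+\eps)^{\alpha+1/2}\nA{ur_t}$ satisfies $F(t)\lesssim\Lambda$ for $0\leq t\leq1$.

The bound $F(t)\lesssim\Lambda$ is clear if $1\leq t+\eps\leq\Theta$. If $t+\eps<1$, define $s$ by $s+\eps=\Theta(t+\eps)$. Then $ur_t=(ur_s)w$ with $w=1+(s-t)r_t$, and
\[
\nB w\leq\Theta,\qquad\nA w\lesssim\Lambda(t+\eps)^{-\alpha}.
\]
By \eqref{eq:diff}, \eqref{eq:urB} and $\alpha\geq1$,
\[
F(t)\leq C\Theta^{1/2-\alpha}F(s)+O(\Lambda)\leq\tfrac12F(s)+O(\Lambda).
\]
Iteration proves the claim.

Replacing $b,u$ by $b^*,v$ gives the same two estimates for $r_tv^*$. Finally,
\[
ub\inv v^*=ur_1v^*+\int_0^1(ur_t)(r_tv^*)\,dt ,
\]
and by \eqref{eq:diff} the integrand has $\mA$-norm $\lesssim\Lambda(t+\eps)^{-1-\alpha}$.
\end{proof}

\step{2}{Estimate of a projection.}

In Steps~2 and~3 we fix self-adjoint $p,q\in\mA$ with $\nB p,\nB q\leq2$ and $\nA p,\nA q\leq2\ell$. For a function $f$ on $\bR$ we write $f_p=f(p)$ and $f_q=f(q)$.

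Let $0<\sigma\leq2$ and $f(t)=\pi(t)/(\sigma^2+t^2)$, where $\pi$ is a polynomial of degree at most two and $|f|\leq1$ on $\bR$. Then
\begin{equation}\label{eq:rational}
\nA{f_p}+\nA{f_q}\lesssim\ell\sigma^{-\alpha}.
\end{equation}
Indeed, $f$ is a linear combination of $1$ and $\sigma/(\sigma\pm it)$. The coefficients are bounded by an absolute constant, because after the substitution $t=\sigma t'$ we are comparing two norms on a fixed three-dimensional space. Now apply \eqref{eq:acc} to $\sigma\pm ip$ and $\sigma\pm iq$.

For $0<\mu\leq1$ let
\[
G_\mu=\begin{pmatrix}\mu(\mu+ip)\inv\\ \mu(\mu+iq)\inv\end{pmatrix},\qquad
\Pi_\mu=G_\mu(G_\mu^*G_\mu)\inv G_\mu^*\in M_2(\mA).
\]
Then $\Pi_\mu$ is the orthogonal projection onto the range of $G_\mu$. A \emph{frame at level} $\mu$ is a column $V$ with two entries in $\mA$ such that $V^*V=1$ and $G_\mu=VS$ for some invertible $S\in\mB$. No bound on $S$ is required.

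\begin{lem}\label{projection}
If $V$ is a frame at level $\mu$ and $0<\nu\leq\mu\leq1$, then
\[
\nA{\Pi_\nu}\lesssim(\mu/\nu)^\alpha\big(\nA V+\ell\nu^{-\alpha}\big).
\]
\end{lem}

\begin{proof}
Put $\eps=\nu/\mu$, $\lambda=\mu\nu$, and
\[
g(t)=\frac{\mu}{\mu+it},\qquad\rho(t)=\frac{\lambda}{\lambda+\nu^2+t^2},\qquad s(t)=\lambda^{-1/2}(\nu-it)\rho(t).
\]
These functions satisfy
\begin{equation}\label{eq:scalar}
\tfrac\eps4|g|^2\leq|s|^2=\rho(1-\rho)\leq\rho\leq|g|^2\leq1 .
\end{equation}
The first inequality follows from $(\lambda+\nu^2+t^2)^2\leq4(\mu\nu+t^2)^2\leq4(\nu^2+t^2)(\mu^2+t^2)$, and $\rho\leq|g|^2$ follows from $\lambda\leq\mu^2$. Consequently the five functions
\begin{equation}\label{eq:five}
\rho,\qquad s,\qquad\rho/g,\qquad\rho/|g|^2,\qquad s/g
\end{equation}
are bounded by $1$. By \eqref{eq:rational} with $\sigma^2=\lambda+\nu^2$, their values at $p$ and $q$ have $\mA$-norm $\lesssim\ell\nu^{-\alpha}$.

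The range of $G_\nu$ is the kernel of the row $Y^*=(\nu+ip,\,-(\nu+iq))$. Therefore
\[
1-\Pi_\nu=Ym\inv Y^*,\qquad m=Y^*Y=(\nu^2+p^2)+(\nu^2+q^2).
\]
We invert $m$ with the identity that underlies Douglas--Rachford splitting~\cite{DR56,LM79}. Set
\[
b=\rho_p+\rho_q-2\rho_p\rho_q .
\]
Since $(\nu^2+t^2)\rho=\lambda(1-\rho)$, we have $\rho_pm\rho_q=\lambda b$. Thus $b$ is invertible. Using also $\rho_q=b+\rho_p(2\rho_q-1)$, we obtain
\[
\lambda m\inv=\rho_qb\inv\rho_p=\rho_p+\rho_p(2\rho_q-1)b\inv\rho_p .
\]
With $u=s_p(2\rho_q-1)$, the first column of $1-\Pi_\nu$ therefore has the entries
\begin{equation}\label{eq:column}
1-\rho_p+ub\inv s_p^*\qquad\text{and}\qquad-s_qb\inv s_p^* .
\end{equation}

Expanding both sides shows that
\begin{equation}\label{eq:reb}
\re b=s_p^*s_p+s_q^*s_q+(\rho_p-\rho_q)^2 .
\end{equation}
By \eqref{eq:scalar} this gives $\re b\geq\frac\eps4G_\mu^*G_\mu$. Moreover $u=(2\rho_p-1)s_p+2s_p(\rho_q-\rho_p)$, where $\nB{2\rho_p-1}\leq1$ and $\nB{2s_p}\leq1$. Hence \eqref{eq:reb} also gives $u^*u\leq2\re b$.

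We now normalize with the frame. Write $G_\mu=VS$, so that the entries of $V$ are $V'=g_pS\inv$ and $V''=g_qS\inv$. Let $\tilde b=(S\inv)^*bS\inv$. Then
\begin{align*}
\tilde b&=V'^*(\rho/|g|^2)_pV'+V''^*(\rho/|g|^2)_qV''-2\big((\rho/g)_pV'\big)^*(\rho/g)_qV'',\\
s_pS\inv&=(s/g)_pV',\qquad s_qS\inv=(s/g)_qV'',\\
uS\inv&=2s_p(\rho/g)_qV''-(s/g)_pV'.
\end{align*}
The right-hand sides contain only $V$ and the functions \eqref{eq:five}. So these four elements belong to $\mA$, with $\mA$-norm $\lesssim\nA V+\ell\nu^{-\alpha}$.

Furthermore $\nB{\tilde b}\leq4$ and $\re\tilde b\geq\eps/4$. Each of the elements $w=s_pS\inv,\ s_qS\inv,\ uS\inv$ satisfies $w^*w\leq2\re\tilde b$. Since $b\inv=S\inv\tilde b\inv(S\inv)^*$, Lemma~\ref{weighted} bounds both entries in \eqref{eq:column} as required. Interchanging $p$ and $q$ gives the bound for the second column.
\end{proof}

\step{3}{Construction of the frames.}

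We will use the following elementary observation twice.

\begin{lem}\label{recursion}
Let $K\geq2$, and let $z_k\geq0$ satisfy $z_0\leq K$ and
\[
z_{k+n}\leq K\big(z_k+2^{\alpha n}e^{K\sqrt{k+n}}\big)\qquad\text{for all }k\geq0,\ n\geq1 .
\]
Then $z_k\leq K'e^{K'\sqrt k}$, where $K'$ depends only on $K$ and $\alpha$.
\end{lem}

\begin{proof}
Let $k\geq1$ and $n=\lceil\sqrt k\,\rceil$. One can go from $0$ to $k$ in at most $n$ steps of length at most $n$. Hence $z_k\leq K^n\big(z_0+n2^{\alpha n}e^{K\sqrt k}\big)$.
\end{proof}

\begin{prop}\label{frames}
For every $k\geq0$ there is a frame $V_k$ at level $2^{-k}$ such that
\[
\nA{V_k}\leq K\ell\,2^{\alpha k}e^{K\sqrt k},
\]
where $K$ depends only on $C$, $\alpha$ and $M$.
\end{prop}

\begin{proof}
We transport an initial frame along the projections, in the manner familiar from perturbation theory~\cite{Kat}. Write $G^{(k)}$ and $\Pi^{(k)}$ for $G_\mu$ and $\Pi_\mu$ at $\mu=2^{-k}$. The frame $V_0=G_1(G_1^*G_1)^{-1/2}$ satisfies $\nA{V_0}\lesssim\ell$ by Lemma~\ref{wellcond}.

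We have $G^{(k+1)}=D_kG^{(k)}$, where
\[
D_k=\diag\big(d_k(p),d_k(q)\big),\qquad d_k(t)=\frac{2^{-k}+it}{2^{-k}+2it}.
\]
Here $\frac12\leq|d_k|\leq1$, and $\nA{D_k}\lesssim\ell2^{\alpha k}$ by \eqref{eq:rational}. If $V_k$ is a frame at level $2^{-k}$, then
\[
V_{k+1}=D_kV_k\big(V_k^*D_k^*D_kV_k\big)^{-1/2}
\]
is a frame at level $2^{-k-1}$. This defines all $V_k$.

Let $T_k=\Pi^{(k)}D_k^*D_k\Pi^{(k)}+1-\Pi^{(k)}$. Then $\frac14\leq T_k\leq1$, and $T_kV_k=V_k(V_k^*D_k^*D_kV_k)$ because $\Pi^{(k)}=V_kV_k^*$. Hence
\[
V_{k+1}=U_kV_k,\qquad U_k=D_k\Pi^{(k)}T_k^{-1/2}.
\]
The matrix $U_k$ is a partial isometry, and Lemma~\ref{wellcond} gives $\nA{U_k}\lesssim\nA{\Pi^{(k)}}+\ell2^{\alpha k}$.

Fix $k\geq0$ and $n\geq1$, and put $E=\nA{V_k}+\ell2^{\alpha(k+n)}$. Lemma~\ref{projection}, applied with the frame $V_k$, shows that $\nA{U_{k+i}}\lesssim2^{\alpha i}E$ for $0\leq i<n$. We apply \eqref{eq:prod2} to $V_{k+n}=U_{k+n-1}\cdots U_kV_k$ and obtain
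\[
\nA{V_{k+n}}\lesssim E\sum_{j=1}^{n+1}j^{2\log_2(2C)}\,2^{\alpha(n-j)}\lesssim2^{\alpha n}E .
\]
Thus $z_k=\ell\inv2^{-\alpha k}\nA{V_k}$ satisfies $z_{k+n}\lesssim z_k+2^{\alpha n}$, and Lemma~\ref{recursion} applies.
\end{proof}

\step{4}{Compression to an accretive element.}

Write $a=x+iy$ with $x,y$ self-adjoint, and set
\[
H=\begin{pmatrix}x&y\\y&-x\end{pmatrix},\qquad R_\mu=\mu(\mu+iH)\inv .
\]
The vectors $w=2^{-1/2}(1,i)^T$ and $\bar w$ are orthonormal, and $Hw=\bar wa$, $H\bar w=wa^*$. Therefore
\begin{equation}\label{eq:H}
\nB H=1,\qquad\nB{H\inv}=\kappa(a),\qquad a\inv=w^*H\inv\bar w .
\end{equation}
Moreover $\nB{R_\mu}\leq1$, and $\nA{R_1}\lesssim\ell$ by Lemma~\ref{wellcond}.

Let $\mu=2^{-k}$, $\nu=2^{-k-n}$ and $\eps=\nu/\mu=2^{-n}$. Fix a sign $\tau=\pm1$, and put
\[
f=(1,-\tau)^T,\qquad\psi=(\psi_1,\psi_2)^T=R_\nu f,\qquad p=x+\tau y,\qquad q=\tau y-x .
\]
Multiplying the equation $(\nu+iH)\psi=\nu f$ from the left by the row $(1,\tau)$ gives
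\[
(\nu+ip)\psi_1+\tau(\nu+iq)\psi_2=0 .
\]
Thus $(\psi_1,-\tau\psi_2)^T=G_\nu J$ with $J=\nu\inv(\nu+ip)\psi_1$. Let $V_{k+n}$ be the frame of Proposition~\ref{frames} for this pair $p,q$, and let $W=\diag(1,-\tau)V_{k+n}$. Then $W^*W=1$ and $\psi=WW^*\psi$.

Next consider
\[
T=(\nu+iH)(\mu+iH)\inv=1-(1-\eps)R_\mu .
\]
It satisfies $\re T\geq\eps$ and $T\psi=\eps R_\mu f$. The compression $b=W^*TW$ is an element of $\mA$ with
\[
\re b\geq\eps,\qquad\nB b\leq2,\qquad\nA b\lesssim\nA W+\nA{R_\mu}.
\]
From $bW^*\psi=W^*T\psi=\eps W^*R_\mu f$ we obtain the exact formula
\begin{equation}\label{eq:galerkin}
R_\nu f=W\,(\eps b\inv)\,W^*R_\mu f .
\end{equation}
All factors on the right are bounded in $\mB$. By \eqref{eq:acc},
\[
\nA{R_\nu f}\lesssim\eps^{-\alpha}\big(\nA{R_\mu}+\nA W\big).
\]
The two vectors $f$ form a basis of $\mathbb C^2$. So by Proposition~\ref{frames}, the numbers $z_k=\ell\inv2^{-\alpha k}\nA{R_{2^{-k}}}$ satisfy $z_{k+n}\lesssim z_k+2^{\alpha n}e^{K\sqrt{k+n}}$. Lemma~\ref{recursion} yields
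\begin{equation}\label{eq:resolvent}
\nA{R_{2^{-k}}}\leq K'\ell\,2^{\alpha k}e^{K'\sqrt k}\qquad\text{for all }k\geq0 .
\end{equation}

Finally, choose $\mu=2^{-k}$ with $2\kappa(a)\leq2^k<4\kappa(a)$. Then $\nB{R_\mu}\leq\mu\kappa(a)\leq\frac12$ and
\[
\mu(iH)\inv=(1-R_\mu)\inv-1 .
\]
By \eqref{eq:H} and Lemma~\ref{wellcond}, $\nA{a\inv}\lesssim2^k(1+\nA{R_\mu})$. Together with \eqref{eq:resolvent}, this proves Theorem~\ref{reduction} for $\nB a=1$. The general case follows by homogeneity. \hfill$\Box$

\section{Asymptotics of the Optimal Exponent}

We now prove Theorem~\ref{main}(b). The inequality $N(C)\leq\beta$ follows from part (a). All examples for the lower bounds lie in $\mB=C(\bT)$, where $\bT=\bR/2\pi\mathbb Z$.

Let $L$ be a supremum of continuous seminorms on $C(\bT)$, with $L(1)=0$ and $L(e^{\pm ix})<\infty$. Assume that
\begin{equation}\label{eq:L}
L(fg)\leq C\big(L(f)\norm g_\infty+\norm f_\infty L(g)\big)
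\end{equation}
whenever $L(f)$ and $L(g)$ are finite. Then the functions for which
\[
\nA f=\norm f_\infty+L(f)+L(\bar f)
\]
is finite form a differential subalgebra with structure constant $C$. Completeness holds because $L$ is lower semicontinuous.

For integers $T\geq2$ let $a_T(x)=1-r_Te^{ix}$ with $r_T=1-1/T$. Then $\norm{a_T}_\infty\geq1$, $\kappa(a_T)\leq2T$, and $\nA{a_T}$ is bounded. Consequently,
\begin{equation}\label{eq:test}
\liminf_{T\to\infty}T^{-1-\alpha}L(1/a_T)>0\qquad\text{implies}\qquad N(C)\geq1+\alpha .
\end{equation}
The Lipschitz seminorm satisfies \eqref{eq:L} with constant $1$ and gives $N(C)\geq2$ for all $C\geq1$.

\subsection{A bound for every structure constant}
Let $\alpha=\log_2C>0$. We let $f$ act on $L^2(\bT)$ by multiplication, and denote by $P_{\geq s}$ and $P_{<s}$ the projections onto the frequencies $\geq s$ and $<s$. Set
\[
d_t(f)=\sup_{s\in\bR}\norm{P_{\geq s+t}\,f\,P_{<s}},\qquad L(f)=\sup_{t>0}t^\alpha d_t(f).
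\]
Inserting $P_{<s+t}+P_{\geq s+t}$ between $f$ and $g$ shows that
\[
d_{2t}(fg)\leq d_t(f)\norm g_\infty+\norm f_\infty d_t(g).
\]
So \eqref{eq:L} holds with the constant $2^\alpha=C$. Clearly $L(1)=0$ and $L(e^{\pm ix})\leq1$.

The operator $P_{\geq T}\,a_T\inv P_{<0}$ has the matrix $(r_T^{j-k})_{j\geq T,\,k<0}$. This matrix has rank one and norm $r_T^{T+1}/(1-r_T^2)\geq T/16$. By \eqref{eq:test}, $N(C)\geq1+\log_2C$.

\subsection{Large structure constants}
To close the remaining gap we need a seminorm of order $\alpha$ whose constant is close to $2^{\alpha-1}$.

Fix $\chi\in C_c^\infty((-1,1))$ with $\chi\geq0$ and $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$. Let $\lambda=\sqrt\alpha$. For $T>0$ and $\xi>0$ put
\[
\chi_T(\xi)=\chi\big(\lambda\ln(\xi/T)\big),\qquad\phi_T(\xi)=\xi^\alpha\chi_T(\xi),
\]
and extend both functions by $0$ to $\xi\leq0$. We write $m(D)f=\sum_nm(n)\hat f(n)e^{inx}$ and define
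\[
L(f)=\sup_{T>0}\norm{\phi_T(D)f}_\infty .
\]

\begin{prop}\label{sharpnorm}
There is an absolute constant $K$ such that, for all sufficiently large $\alpha$, this seminorm satisfies \eqref{eq:L} with $C=2^{\alpha-1}(1+K\alpha^{-1/2})$.
\end{prop}

\begin{proof}
In this proof $\lambda$ is large and all implicit constants are absolute.

If a function $m$ on $\bR$ or $\bR^2$ is the Fourier transform of a finite measure, let $\norm m_W$ be the total variation of that measure. This norm is submultiplicative and does not increase under affine substitutions. For functions supported in a fixed compact set, it is dominated by the $C^2$-norm. It bounds the multiplier $m(D)$ on $C(\bT)$. In two variables it bounds the bilinear multiplier $(f,g)\mapsto\sum m(n,k)\hat f(n)\hat g(k)e^{i(n+k)x}$.

\step{1}{Linear estimates.}
Fix $T>0$ and put $T_j=Te^{j/\lambda}$. We use the variable $u$ defined by $\xi=T(1+u/\lambda)$, and the functions
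\[
E(u)=(1+u/\lambda)^\alpha e^{-\lambda u},\qquad r(u)=\lambda\ln(1+u/\lambda),\qquad w(u)=E(u)\chi(r(u)).
\]
As $\lambda\to\infty$, we have $E(u)\to e^{-u^2/2}$ and $r(u)\to u$, locally uniformly with all derivatives. In these terms
\[
\xi^\alpha=T^\alpha e^{\lambda u}E(u),\qquad\chi_{T_j}(\xi)=\chi(r(u)-j),\qquad\phi_T(\xi)=T^\alpha e^{\lambda u}w(u).
\]
The function $w$ is supported in $|u|\leq\frac32$, so
\begin{equation}\label{eq:lin1}
\norm{\phi_T}_W\lesssim e^{3\lambda}T^\alpha .
\end{equation}
Let $\theta_0$ be a fixed smooth cutoff that equals $1$ on $[-\frac32,\frac32]$ and is supported in $[-2,2]$. Then $\chi_T=T^{-\alpha}\theta_0(u)e^{-\lambda u}E(u)\inv\phi_T$, and hence
\begin{equation}\label{eq:lin2}
\norm{\chi_T(D)f}_\infty\lesssim e^{3\lambda}T^{-\alpha}L(f).
\end{equation}
Let $\theta_1$ be a fixed smooth cutoff that equals $1$ on $[-25,25]$ and is supported in $[-30,30]$. The multiplier $m_1(\xi)=T^\alpha e^{\lambda u}\theta_1(u)$ equals $\theta_1(u)E(u)\inv\sum_{|j|\leq40}\phi_{T_j}(\xi)$, and hence
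\begin{equation}\label{eq:lin3}
\norm{m_1(D)f}_\infty\lesssim L(f).
\end{equation}

\step{2}{Removal of the frequencies far from $T$.}
We have to compare $\norm{\phi_{2T}(D)(fg)}_\infty$ with $\Sigma=L(f)\norm g_\infty+\norm f_\infty L(g)$. If $L(g)>e^{4\lambda}T^\alpha\norm g_\infty$, then \eqref{eq:lin1} already gives the bound $O(2^\alpha e^{-\lambda})\Sigma$. So assume $L(g)\leq e^{4\lambda}T^\alpha\norm g_\infty$.

Split $f=f_-+f_0+f_+$, where
\[
f_+=\sum_{j\geq10}\chi_{T_j}(D)f,\qquad f_0=\sum_{j=-20}^{9}\chi_{T_j}(D)f ,
\]
and split $g$ in the same way. Since $T_j^{-\alpha}=T^{-\alpha}e^{-j\lambda}$, estimate \eqref{eq:lin2} gives
\[
\norm{f_+}_\infty\lesssim e^{-7\lambda}T^{-\alpha}L(f),\qquad
\norm{g_+}_\infty\lesssim e^{-7\lambda}T^{-\alpha}L(g)\leq\norm g_\infty .
\]
The spectrum of $f_-$ lies below $T_{-20}$, that of $f_-+f_0$ lies below $T_{10}$, and likewise for $g$. The multiplier $\phi_{2T}$ vanishes below $2T_{-1}$, and $T_{-20}+T_{10}<2T_{-1}$. Therefore
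\[
\phi_{2T}(D)(fg)=\phi_{2T}(D)(f_0g_0)+\phi_{2T}(D)(f_+g+fg_+-f_+g_+).
\]
By \eqref{eq:lin1}, the last term has norm $O(2^\alpha e^{-4\lambda})\Sigma$.

\step{3}{The main term.}
Let $\eta=T(1+v/\lambda)$ be the frequency variable of $g$, and let $\theta(u)=\sum_{j=-20}^9\chi(r(u)-j)$. The map $(f,g)\mapsto\phi_{2T}(D)(f_0g_0)$ has the bilinear multiplier
\[
(2T)^\alpha e^{\lambda(u+v)/2}\,\Omega(u,v)
=2^{\alpha-1}T^\alpha\big(e^{\lambda u}+e^{\lambda v}\big)\,\Omega(u,v)\sech\tfrac{\lambda(u-v)}2 ,
\]
where $\Omega(u,v)=\theta(u)\theta(v)\,w\big(\frac{u+v}2\big)$. By symmetry it suffices to treat the half that contains $e^{\lambda u}$.

Since $\Omega(u,u)=w(u)$, we have $\Omega(u,v)=w(u)+(v-u)\Omega_1(u,v)$ with
\[
\Omega_1(u,v)=\int_0^1(\partial_2\Omega)\big(u,u+t(v-u)\big)\,dt .
\]
Here $\norm{\Omega_1}_W\leq\norm{\partial_2\Omega}_W\lesssim1$, and $\Omega_1$ vanishes for $|u|>25$. The half in question therefore equals
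\[
2^{\alpha-1}\Big(\phi_T(\xi)\sech\tfrac{\lambda(u-v)}2+m_1(\xi)\,\Omega_1(u,v)\,(v-u)\sech\tfrac{\lambda(u-v)}2\Big).
\]
The function $\sech$ has a positive Fourier transform, so $\norm{\sech}_W=1$. By scaling, $\norm{t\sech(\lambda t/2)}_W=O(1/\lambda)$. In view of \eqref{eq:lin3}, this half contributes at most $2^{\alpha-1}(1+O(1/\lambda))L(f)\norm g_\infty$.

Altogether $\norm{\phi_{2T}(D)(fg)}_\infty\leq2^{\alpha-1}(1+O(1/\lambda))\Sigma$ for every $T>0$.
\end{proof}

For this seminorm $L(1)=0$ and $L(e^{\pm ix})\leq1$. Evaluation at $x=0$ gives
\[
T^{-1-\alpha}L(1/a_T)\geq T^{-1-\alpha}\sum_{n\geq1}\phi_T(n)\,r_T^n\longrightarrow\int_0^\infty s^\alpha\chi(\lambda\ln s)\,e^{-s}\,ds>0
\]
as $T\to\infty$. Given a large $C$, choose $\alpha=1+\log_2C-2K/\sqrt{\ln C}$. Then $\alpha\geq\ln C$, and hence $2^{\alpha-1}(1+K\alpha^{-1/2})\leq C$. By Proposition~\ref{sharpnorm} and \eqref{eq:test},
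\[
N(C)\geq2+\log_2C-2K/\sqrt{\ln C}.
\]
This completes the proof of Theorem~\ref{main}. \hfill$\Box$

\section{Related Concepts: Leibniz Seminorms}

A seminorm $L$ on a unital subalgebra $\mA\subseteq\mB$ is a \emph{Leibniz seminorm} if $L(1)=0$ and $L(ab)\leq L(a)\nB b+\nB aL(b)$. Rieffel~\cite{Rie10} calls it \emph{strongly Leibniz} if in addition $L(a\inv)\leq\nB{a\inv}^2L(a)$, and he raised the question whether this is automatic. It is not. Rieffel~\cite{Rie14} gave examples that are not invariant under the involution, and L\'eka~\cite{Lek16} gave an example on the real algebra $\bR^3$.

Without $*$-invariance there is no estimate at all. For instance, the Leibniz seminorm $L(f)=\norm{P_{\geq0}fP_{<0}}$ on $C(\bT)$ vanishes at $e^{-ix}$ but not at $e^{ix}$. With $*$-invariance, the strong Leibniz inequality can fail only by a subpolynomial factor.

\begin{cor}\label{leibniz}
There is an absolute constant $K$ with the following property. Let $L$ be a Leibniz seminorm on a unital $*$-subalgebra $\mA$ of a $C^*$-algebra $\mB$. Assume that $L(a^*)=L(a)$ and that $\mA$ is complete for the norm $\nB\cdot+L$. Then
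\[
L(a\inv)\leq K\,\nB{a\inv}^2\,L(a)\;e^{K\sqrt{\ln\kappa(a)}}
\]
for every $a\in\mA$ that is invertible in $\mB$.
\end{cor}

\begin{proof}
For every $t>0$ the norm $\nB\cdot+tL$ has structure constant $1$. Apply \eqref{eq:main}, divide by $t$, and let $t\to\infty$.
\end{proof}

The last factor arises only in Lemma~\ref{recursion}, where the constant lost in each step is balanced against the length of the steps. For accretive elements Proposition~\ref{accretive} has no such factor. We leave open whether it can be replaced by a constant for all elements.

\end{document}
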